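\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of square function estimates]{A short proof of square function estimates\\ for the evolutionary $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nystr\"om stated a Carleson measure estimate for $|\nabla_Xu|^q|\nabla_X^2u|^2u$, $q\geq p>2$, where $u$ solves the evolutionary $p$-Laplace equation outside a parabolic Ahlfors-David regular set. We derive the estimate from one pointwise identity when $q\geq 4p/3-3$, and hence for every $q\geq p$ when $p\leq 9$. The proof needs no Whitney cubes, no regularity of the set and no bound on the Hessian. Under the lower gradient bound assumed in Nystr\"om's applications, it gives all exponents. We do not obtain the general statement for $p>9$ and $p\leq q<4p/3-3$, and we show that the original argument has an error which affects all of these exponents.
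\end{abstract}

\maketitle

\section{Introduction}

Fix $2<p<\infty$ and $n\geq 1$. We study non-negative solutions $u=u(X,t)$, $(X,t)\in\mathbb R^n\times\mathbb R$, of
\begin{equation}\label{eq}
\partial_tu=\nabla_X\cdot(|\nabla_Xu|^{p-2}\nabla_Xu)
\end{equation}
which grow at most linearly away from a closed set $\Sigma\subset\mathbb R^{n+1}$. Weighted $L^2$ bounds for the Hessian of such functions are a standard way to show that $\Sigma$ is flat at most locations and scales. For the $p$-Laplace equation, see Lewis and Vogel \cite{LV} and \cite{HLMN}. For the heat equation the estimate is due to Lewis and Nystr\"om \cite{LN}. It is reproved in \cite{BHMN} and extended to variable coefficients in \cite{BFHH}. Equation \eqref{eq} was treated by Nystr\"om \cite{N}, and our aim is to simplify his proof. All references to \cite{N} are to its arXiv version.

Put $\Omega:=\mathbb R^{n+1}\setminus\Sigma$ and $C(X,t,r):=B(X,r)\times(t-r^2,t+r^2)$. Let $\delta$ be the distance to $\Sigma$ in the metric $|X-Y|+|t-s|^{1/2}$. The hypotheses of \cite[Theorem 1.2]{N} are the following.

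\begin{itemize}
\item[(H)] $\Sigma$ is parabolic Ahlfors-David regular with constant $M$, and $(X_0,t_0)\in\Sigma$. In $\Omega\cap C(X_0,t_0,2r_0)$, $u$ is a non-negative solution of \eqref{eq} with $|\nabla_Xu|>0$. In $\Omega\cap C(X_0,t_0,r_0)$ it satisfies
\[
\delta|\nabla_X^2u|+|\nabla_Xu|+u/\delta\leq\gamma .
\]
\end{itemize}
Write
\[
\mathcal S_q:=\bigl(|\nabla_Xu|^{q}|\nabla_X^2u|^2+|\nabla_Xu|^{q-2p+4}|\partial_tu|^2\bigr)u .
\]
The cited theorem asserts that (H) and $q\geq p$ imply
\begin{equation}\label{goal}
\iiint_{\Omega\cap C(X,t,r)}\mathcal S_q\dd Y\dd s\lesssim r^{n+1}
\end{equation}
for $(X,t)\in\Sigma$ and $C(X,t,r)\subset C(X_0,t_0,r_0/c)$, where $c=c(n,M)$. (The statement in \cite{N} has the misprint $r^{n-1}$. Its proof and applications use the scale invariant power $r^{n+1}$.) We prove the following.

\begin{theorem}\label{main}
Let $2<p<\infty$ and $q\geq 4p/3-3$. Let $\Sigma\subset\mathbb R^{n+1}$ be any closed set, $(X,t)\in\Sigma$ and $r>0$. Suppose that $u$ is a weak solution of \eqref{eq} in $\Omega\cap C(X,t,2r)$, and that in this set
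\begin{equation}\label{bounds}
0<|\nabla_Xu|\leq\gamma,\qquad 0\leq u\leq\gamma\delta .
\end{equation}
Then \eqref{goal} holds, with a constant depending only on $n,p,q,\gamma$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm (H)} and $q\geq p>2$. Then \eqref{goal} holds, with $c=2$ and a constant depending only on $n,p,q,\gamma$, in each of the following cases:
\begin{itemize}
\item[(a)] $p\leq 9$, or more generally $q\geq 4p/3-3$;
\item[(b)] $|\nabla_Xu|\geq\gamma^{-1}$ in $\Omega\cap C(X_0,t_0,r_0)$;
\item[(c)] $n=1$;
\item[(d)] $\partial_tu\leq 0$ in $\Omega\cap C(X_0,t_0,r_0)$.
\end{itemize}
\end{corollary}

We make three comments on these results.

First, they fall short of the full statement in \cite{N}. When
\begin{equation}\label{missing}
p>9\quad\text{and}\quad p\leq q<4p/3-3,
\end{equation}
and none of (b)--(d) holds, we prove only a truncated form of \eqref{goal} with a logarithmic loss. The argument in \cite{N} does not cover \eqref{missing} either. It ends with a sign condition obtained by an incorrect substitution, and the corrected condition fails throughout \eqref{missing}; see Section \ref{rest}. We know of neither a proof nor a counterexample in this range. Both applications in \cite{N}, Theorems 1.3 and 1.4 there, assume (b), so the Hessian estimate they use holds for every $p>2$.

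Second, the proof in \cite{N} estimates the two terms of $\mathcal S_q$ by separate chains of integrations by parts, in fifty numbered displays. It localizes with a Whitney partition of unity, whose errors are summed using Ahlfors-David regularity. Here the second term is bounded pointwise by the first, and three applications of the product rule replace the two chains. To localize we replace the weight $u$ by a convex function of $u$ which vanishes near $0$. The equation itself controls the resulting error, so the geometry of $\Sigma$ plays no role.

Third, the ingredients have precedents. The idea of combining two identities so that the terms without the weight $u$ cancel comes from \cite{LN} and \cite{N}. For $f\equiv1$, the identities \eqref{id1} and \eqref{id2} below are the two divergence structures which Feng, Parviainen and Sarsa \cite{FPS2} use for interior estimates; see also \cite{DPZZ,FPS1}. As they do, we split the Hessian along the level sets and reduce the problem to the positivity of a quadratic form. Related vector fields give monotonicity formulas for $p$-harmonic functions \cite{AFM}. Lemma \ref{flux} is a standard energy estimate. What we add is the weighted identity \eqref{key} and its use with a convex truncation.

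\subsection{Organization of the paper}
Section \ref{pre} fixes notation and introduces the truncation. Section \ref{proof} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. Section \ref{rest}, which is not used in these proofs, concerns the range \eqref{missing}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
From now on $\nabla$, $\dv$ and $\Delta$ act in the space variables, matrices carry the Hilbert-Schmidt norm, and $w:=|\nabla u|$. Implicit constants depend only on $n,p,q,\gamma$ unless we say otherwise.

Replacing $u$ by $r^{-1}u(X+rY,t+r^2s)$, and rescaling $\Sigma$ accordingly, preserves \eqref{eq} and \eqref{bounds} and divides the integral in \eqref{goal} by $r^{n+1}$. We therefore take $(X,t)=(0,0)$ and $r=1$. Unmarked integrals are over $D:=\Omega\cap C(0,0,2)$, with respect to $\mathrm dY\dd s$. In $D$ we have $0\leq u\leq4\gamma$. Fix $\zeta\in C_0^\infty(C(0,0,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $C(0,0,1)$.

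\subsection{Weak solutions}
A weak solution is a distributional solution with $u,\nabla u\in L^p_{\rm loc}$. We use one classical fact, and only qualitatively: the gradient of a weak solution is locally H\"older continuous \cite[Chapter IX]{DB}, and the solution is $C^\infty$ where its gradient does not vanish, by the theory of uniformly parabolic equations \cite{L}. Thus $u$ and $w$ are smooth in $D$.

At a given point of $D$, choose orthonormal coordinates in which $\nabla u=we_n$ at that point, and write
\[
\nabla^2u=\begin{pmatrix}S&v\\ v^{\top}&N\end{pmatrix},\qquad T:=\tr S,
\]
where $v\in\mathbb R^{n-1}$ and $N\in\mathbb R$. The numbers $|S|,|v|,T,N$ do not depend on the choice of coordinates. At the point in question,
\[
|\nabla^2u|^2=|S|^2+2|v|^2+N^2,\qquad \Delta u=T+N,\qquad\nabla w=(v,N).
\]
Hence, for every real $k$,
\begin{equation}\label{basic}
\dv(w^k\nabla u)=w^k\bigl(T+(k+1)N\bigr),\qquad u_t=w^{p-2}\bigl(T+(p-1)N\bigr).
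\end{equation}
In particular,
\begin{equation}\label{time}
|u_t|\lesssim w^{p-2}|\nabla^2u|,\qquad\text{and so}\qquad \mathcal S_q\lesssim w^q|\nabla^2u|^2u .
\end{equation}

\subsection{Truncation}
For $\eps>0$ let $f(\tau):=\tau(1-\eps/\tau)^3$ if $\tau>\eps$, and $f(\tau):=0$ if $\tau\leq\eps$. For $\tau>\eps$ and $x:=\eps/\tau$ we have $f'=1-3x^2+2x^3$ and $f''=6x^2(1-x)/\tau$. So $f$ is $C^2$ and convex, $0\leq f'\leq1$, and $f(\tau)$ increases to $\tau$ as $\eps\downarrow0$, for each $\tau\geq0$.

We abbreviate $f(u),f'(u),f''(u)$ to $f,f',f''$. By \eqref{bounds} these functions vanish where $\delta\leq\eps/\gamma$. Since $\supp\zeta\cap\{\delta\geq\eps/\gamma\}$ is a compact subset of $D$, the integrals involving them below are finite, and integration by parts produces no boundary terms.

\begin{lemma}\label{flux}
We have $\iiint f''w^p\zeta^2\lesssim1$, uniformly in $\eps$.
\end{lemma}

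\begin{proof}
Multiplying \eqref{eq} by $f'\zeta^2$ and integrating by parts gives
\[
\iiint f''w^p\zeta^2=2\iiint\zeta\bigl(f\zeta_t-f'w^{p-2}\nabla u\cdot\nabla\zeta\bigr).
\]
The integrand on the right is bounded, since $f\leq4\gamma$, $f'\leq1$ and $w\leq\gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put
\[
a:=q-p+3,\qquad b:=p-1,\qquad m:=a+1 .
\]
Then $q+2=a+b$ and $q+3=a+p=m+b$. The condition $q\geq4p/3-3$ says that $a\geq p/3$. Define
\begin{align*}
Z&:=fw^q(\nabla^2u\,\nabla u-\Delta u\,\nabla u)+\frac{q+3}{a}fu_tw^{m-2}\nabla u-\frac bm f'w^{q+2}\nabla u,\\
H&:=\frac{q+3}{am}fw^m,\\
Q&:=|S|^2+(a+b)|v|^2+abN^2+\frac pa(T+aN)(T+bN).
\end{align*}

\begin{lemma}\label{identity}
If $a>0$, then in $D$
\begin{equation}\label{key}
\dv Z-\partial_tH=fw^qQ-\frac bmf''w^{q+4}.
\end{equation}
If $a\geq p/3$, then $Q\geq\frac13|\nabla^2u|^2$.
\end{lemma}

\begin{proof}
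The field $P:=\nabla^2u\,\nabla u-\Delta u\,\nabla u$ equals $w(v,-T)$ at the chosen point, and
\[
\dv P=|\nabla^2u|^2-(\Delta u)^2=|S|^2-T^2+2(|v|^2-TN).
\]
The product rule and \eqref{basic} now give
\begin{align}
\dv(fw^qP)&=fw^q\bigl(|S|^2-T^2+(a+b)(|v|^2-TN)\bigr)\notag\\
&\qquad-f'w^{q+2}T,\label{id1}\\
\dv(fu_tw^{m-2}\nabla u)-\tfrac1m\partial_t(fw^m)&=fw^q(T+aN)(T+bN)\notag\\
&\qquad+\tfrac amf'w^{q+2}(T+bN),\label{id2}\\
\dv(f'w^{q+2}\nabla u)&=f''w^{q+4}+f'w^{q+2}\bigl(T+(q+3)N\bigr).\label{id3}
\end{align}
In \eqref{id2} the two terms containing $\nabla u_t$ have cancelled. Add the three identities with weights $1$, $(q+3)/a$ and $-b/m$. The coefficient of $f'w^{q+2}$ is
\[
-T+\frac{q+3}m(T+bN)-\frac bm\bigl(T+(q+3)N\bigr)=0,
\]
because $q+3=m+b$. The coefficient of $fw^q$ is $Q$, because $(q+3)/a=1+p/a$ and $(T+aN)(T+bN)-T^2-(a+b)TN=abN^2$. This proves \eqref{key}.

Now let $a\geq p/3$. Then $a\leq 2ab/p$, as $p>2$, and $b\leq a(3p-2)/p=a+2ab/p$. Hence $|a-b|\leq2ab/p$. Using $xy\geq-(x-y)^2/4$ we get
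\[
\frac pa(T+aN)(T+bN)\geq-\frac{p(a-b)^2}{4a}N^2\geq-\frac{ab^2}pN^2 .
\]
Therefore $Q\geq|S|^2+(a+b)|v|^2+(ab/p)N^2\geq\frac13|\nabla^2u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J:=\iiint fw^q|\nabla^2u|^2\zeta^2$, which is finite. Multiplying \eqref{key} by $\zeta^2$ and integrating, we find
\[
\frac J3\leq\frac bm\iiint f''w^{q+4}\zeta^2+2\iiint\zeta\,(H\zeta_t-Z\cdot\nabla\zeta).
\]
Since $w^{q+4}\leq\gamma^mw^p$, the first term is $\lesssim1$ by Lemma \ref{flux}. By \eqref{bounds} and \eqref{time}, we have $|H|\lesssim1$ and $|Z|\lesssim1+fw^{q+1}|\nabla^2u|$. As $q+2>0$, the Cauchy-Schwarz inequality yields
\[
J\lesssim1+J^{1/2}\Bigl(\iiint fw^{q+2}|\nabla\zeta|^2\Bigr)^{1/2}\lesssim1+J^{1/2}.
\]
Thus $J\lesssim1$, uniformly in $\eps$. Letting $\eps\downarrow0$, monotone convergence and \eqref{time} give \eqref{goal}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
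If $C(X,t,r)\subset C(X_0,t_0,r_0/2)$, then $C(X,t,2r)\subset C(X_0,t_0,r_0)$, so (H) implies \eqref{bounds}.

Case (a) is Theorem \ref{main}, since $p\geq4p/3-3$ for $p\leq9$. In case (b) we have $\mathcal S_q\leq\gamma^p\mathcal S_{q+p}$, and Theorem \ref{main} applies with the exponent $q+p$.

For the other two cases, note that $a\geq3$, and that the proof of Theorem \ref{main} used only $a>0$ and the lower bound on $Q$. In case (c) the terms $S,v,T$ are absent, so $Q=(a+p)bN^2\geq|\nabla^2u|^2$. In case (d), subtract $p/a$ times \eqref{id2} from \eqref{key}. The new $Z$ and $H$ obey the same bounds as before, and the right-hand side becomes
\[
fw^q\bigl(|S|^2+(a+b)|v|^2+abN^2\bigr)-\frac pmf'w^mu_t-\frac bmf''w^{q+4}.
\]
This is at least $fw^q|\nabla^2u|^2-\frac bmf''w^{q+4}$, and the same integration completes the proof. \qed

\section{The remaining exponents}\label{rest}

\subsection{The original argument}
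In this subsection $r$, $\alpha$ and $E_2$ have the meaning they have in \cite[Section 3]{N}. Thus $r=q-2p+4$ is an exponent, $E_2$ is a non-negative integral, and
\[
\alpha=\frac{p+q+(p-1)(q-p+4)}{(q-p+4)(q-p+3)} .
\]
The upper bound \cite[(3.41)]{N} contains the term
\[
(p-2)\bigl[(p-q-2)+\alpha(p-r-4)\bigr]E_2,
\]
and the proof concludes by showing that the bracket is negative. In \cite[(3.43)]{N}, however, $p-r-4$ is replaced by $p-q-8$, whereas its value is $3p-q-8$. In the range \eqref{missing} we have
\[
\alpha>\frac{p-1}{q-p+3}>1\qquad\text{and}\qquad3p-q-8>q-p+2>0,
\]
so the bracket is positive. Consequently Theorem \ref{main} covers every $q\geq p$ for which the corrected sign condition holds. It also covers exponents for which that condition fails: for $q=p$ the bracket equals $(3p-2)(p-4)/3-2$, which is already positive for $p\geq5$.

\subsection{The limits of the identity}
Up to a common factor, the weights in Lemma \ref{identity} are the only constants which remove the terms containing $f'$ from \eqref{id1}--\eqref{id3}. The threshold $4p/3-3$ was chosen for simplicity and can be lowered slightly, but not to $p$ when $p$ is large. Indeed, for $n\geq2$ and $q=p$, take $N=1$, $v=0$ and $S=\operatorname{diag}(-p/2,0,\dots,0)$. Then
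\[
Q=2p-3-\frac{p^2(p-11)}{12},
\]
which is negative for $p\geq13$.

\subsection{An estimate with a logarithmic loss}
Let $\sigma$ be the $(n+1)$-dimensional parabolic Hausdorff measure restricted to $\Sigma$. The regularity assumed in (H) means that
\[
M^{-1}\rho^{n+1}\leq\sigma(C(Y,s,\rho))\leq M\rho^{n+1}\qquad\text{for }(Y,s)\in\Sigma,\ \rho>0 .
\]

\begin{proposition}
Assume {\rm (H)} and $q\geq p>9$. If $(X,t)\in\Sigma$, $C(X,t,r)\subset C(X_0,t_0,r_0/2)$ and $0<\eta<1/2$, then
\[
\iiint_{C(X,t,r)\cap\{\delta>\eta r\}}\mathcal S_q\dd Y\dd s\lesssim r^{n+1}\Bigl(\log\frac1\eta\Bigr)^{\theta},\qquad\theta:=\frac{p-9}{4p-9}<\frac14,
\]
with a constant depending only on $n,p,q,\gamma,M$.
\end{proposition}

\begin{proof}
We normalize as in Section \ref{pre}. Since $w\leq\gamma$, we may take $q=p$. For $0<\rho\leq2$ let $A_\rho:=C(0,0,1)\cap\{\delta<\rho\}$. Each $(Y,s)\in A_\rho$ satisfies $\sigma(C(Y,s,2\rho))\geq M^{-1}\rho^{n+1}$. Integrating this over $A_\rho$ and using Fubini's theorem gives
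\[
\rho^{n+1}|A_\rho|\lesssim\rho^{n+2}\sigma(C(0,0,5)),
\]
so $|A_\rho|\lesssim\rho$. By (H) we have $|\nabla^2u|^2u\leq\gamma^3/\delta$. Summing over dyadic $\rho$, we obtain
\[
\iiint_{C(0,0,1)\cap\{\delta>\eta\}}|\nabla^2u|^2u\lesssim\log\frac1\eta .
\]
Finally, $p=(1-\theta)(4p/3-3)$. The result follows from \eqref{time} and H\"older's inequality, applied between the last bound and Theorem \ref{main} with exponent $4p/3-3$.
\end{proof}

\end{document}
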